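# Creases of seam forms: a proof by tilting a support plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demaine and Price proved that a crease in a flat component of a seam form lies on a straight segment of creases, each end of which is a strict vertex or a point of tangency to a seam. We derive this from one linear inequality, obtained by tilting a support plane about the end of the segment. The argument uses no extreme points, no rulings, and no analysis of the cells around the endpoint. Its core applies to every convex body.

## 1. The theorem

Let $K\subset\mathbb R^3$ be a compact convex set with nonempty interior, and give $S=\partial K$ its intrinsic metric. We follow the terminology of [DP].

A point of $S$ is *flat* if it has a neighborhood isometric to a plane region. The nonflat points form a compact set $N$. A unit vector $v$ is a *normal* at $x\in S$ if $x$ maximizes $y\mapsto v\cdot y$ on $K$. Write $G(U)$ for the set of normals at points of $U$. A point is a *strict vertex* if its set of normals has positive area.

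The surface $S$ is a *seam form* if it is decomposed as a finite complex of vertices, open $C^2$ edges, and open flat $C^2$ pieces. An edge is a *crease* if $S$ fails to be $C^1$ at some point of it. The *flat components* are the maximal connected flat open unions of cells. The remaining edges and vertices make up the *seams*, which therefore contain $N$.

A line through $p$ is *tangent to a seam at $p$* if it is a limit of secants $px_k$, where $x_k\to p$ along one edge of the seam. This is the ordinary tangent line wherever the edge has one: at its interior points, and at an end with a one-sided tangent (whose existence [DP] takes for granted).

**Main Theorem** (Demaine–Price [DP, Theorem 3]). *In a flat component of a seam form, every crease lies on a line segment composed of creases and the vertices joining them. Each endpoint of this segment is a strict vertex or a point of tangency to a seam.*

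The only non-elementary input is the background fact that [DP] also uses:

> **Theorema Egregium for convex surfaces** (Alexandrov [A, Ch. V]). The area of $G(U)$ equals the intrinsic curvature of the Borel set $U\subset S$. In particular, it is zero if $U$ is open and isometric to a plane region.

### Previous work

The only earlier proof I know is that of [DP]; later accounts such as [S] quote its results. It has three stages.

1. A separation lemma and an estimate for the normals of a cap show that extreme points are nonflat. With Minkowski's theorem, this gives $K=\operatorname{conv}N$.
2. A crease is extended to a segment whose ends are extreme points.
3. Each cell at an endpoint is assigned a limiting Gauss image, and a walk around the endpoint finds another cell whose image is an arc. An argument about rulings of developable surfaces shows that this cell is an edge. The edge is then shown to be a crease, to be tangent to the segment, and to belong to a seam.

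### What is new

The theorem is due to Demaine and Price; the proof below is new. Stage 1 becomes the remark that a closed dense subset of the sphere is the whole sphere. A single inequality, (1), then shows that the ends of the segment are nonflat and also replaces all of stage 3. From [DP] we keep the use of Gauss images of area zero, and the observation that two normals at a point persist along the segment.

The resulting Theorem 2 is also stronger in two ways. It needs no smoothness or cell structure, and it shows that the tangent seam leaves the endpoint *forwards*, continuing the direction of the crease.

Sections 2 and 3 contain the entire proof.

## 2. Tilting a support plane

In this section $K$ is an arbitrary convex body.

**Lemma 1.** *Every linear function attains its maximum over $K$ at a point of $N$.*

*Proof.* Countably many open sets isometric to plane regions cover $S\setminus N$, so $G(S\setminus N)$ has area zero. Since $G(S)$ is the whole sphere, $G(N)$ is dense. It is also closed, because $N$ is compact. So $G(N)$ is the whole sphere. ∎

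Equivalently, $K=\operatorname{conv}N$. This is the other theorem of [DP], their Theorem 1.

**Theorem 2.** *Let $m\ne n$ be normals at $a\in S$, and let $\ell$ be the line through $a$ perpendicular to both. Let $u$ be either unit vector along $\ell$, and let $p$ be the last point of $K\cap\ell$ in the direction $u$. Then $p\in N$. Moreover, either $p$ is a strict vertex, or there are points $x_t\in N\setminus\{p\}$ with*
$$x_t\to p\quad\text{and}\quad \frac{x_t-p}{|x_t-p|}\to u\qquad\text{as }t\downarrow0 .$$

*Proof.* Since $K$ has interior, $m\ne-n$, so $m,n,u$ are linearly independent. Put the origin at $p$. Then $m\cdot y\le0$ and $n\cdot y\le 0$ for all $y\in K$.

For $t>0$, use Lemma 1 to choose $x_t\in N$ maximizing $(m+n+tu)\cdot y$ over $y\in K$. The maximum is at least the value $0$ taken at $p$. That is,
$$|m\cdot x_t|+|n\cdot x_t|\;\le\; t\,(u\cdot x_t).\tag{1}$$

The $x_t$ are bounded, and by (1) all their limit points as $t\downarrow 0$ lie on the ray $\{su:s\ge0\}$. This ray meets $K$ only in $p$. Hence $x_t\to p$, and $p\in N$ because $N$ is closed.

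If $x_t=p$ for some $t$, then every unit vector in the cone spanned by the independent vectors $m$, $n$, $m+n+tu$ is a normal at $p$. So $p$ is a strict vertex.

Otherwise, divide (1) by $|x_t|$. The limit points of the unit vectors $x_t/|x_t|$ then lie on the same ray, so $x_t/|x_t|\to u$. ∎

## 3. Proof of the Main Theorem

Let $\gamma$ be a crease in a flat component. A convex surface is $C^1$ on any open set where its normals are unique, because differentiable convex functions are $C^1$. The union of $\gamma$ and the pieces is open, so some $a\in\gamma$ has two normals $m\ne n$. Take $\ell$ as in Theorem 2 and write $K\cap\ell=[q,p]$. Applied to both directions of $\ell$, that theorem gives $p,q\in N$. In particular $p,q\notin\gamma$, and $a$ lies strictly between $q$ and $p$.

*The segment.* Every point of $[q,p]$ has both normals $m$ and $n$, so it is a vertex or lies on a crease. Near a point of $\gamma$ there are no vertices or other edges. Hence any point of $\gamma\cap(q,p)$ lies in an open subsegment that is a subarc of $\gamma$. The nonempty set $\gamma\cap(q,p)=\gamma\cap[q,p]$ is thus both open and closed in $\gamma$, and so $\gamma\subset[q,p]$.

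*The endpoints.* Suppose $p$ is not a strict vertex. The points $x_t$ of Theorem 2 are nonflat, so they lie on seams. There are finitely many cells, so a sequence of them tending to $p$ lies on one seam edge. The secants $px_t$ tend to $\ell$, so $\ell$ is tangent to that seam at $p$. The same argument applies to $q$. ∎

## 4. Two complements

Neither of these is needed for the Main Theorem.

### 4.1. D-forms and pita-forms

For completeness we recover the application in [DP]. A *D-form* is a seam form made by sewing together two convex plane regions with smooth boundaries. A *pita-form* is one made by sewing the boundary of a single such region to itself, so that the seam is an arc. The interiors of the regions are the flat components.

The total angle is $\pi$ at the two ends of a pita-form's seam, and $2\pi$ at every other point of either form. The curvature of a point is $2\pi$ minus its total angle, so these two ends are exactly the strict vertices.

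**Corollary 3** ([DP, Corollary 4]). *The flat components of a D-form have no creases. Every crease in the flat component of a pita-form lies on the segment joining the ends of the seam.*

*Proof.* It suffices to show that the endpoint $p$ in Section 3 is a strict vertex, since the same then holds for $q$. Moving along $[q,p]$ in the direction $u$ of $p$, take the last edge that lies in a flat component. Let $y$ be a point of this edge and $z$ its far end. Then $[z,p]$ lies in the seam.

Suppose $z$ is not a strict vertex. Then seam points $z_k\ne z$ tend to $z$ with $(z_k-z)/|z_k-z|\to u$. Indeed, take them on $(z,p]$ if $z\neq p$, and from Theorem 2 if $z=p$. Put $\varepsilon_k=|z_k-z|$.

Unroll the region containing $y$. The shortest path $[y,z]$ becomes a segment $[y',z']$ of the same length. Since $z$ is not an end of the seam, the $z_k$ correspond to boundary points $z_k'\to z'$. On a convex surface, intrinsic and Euclidean distances from a fixed point are asymptotically equal [A, Ch. IV]. As the sewn boundaries are smooth, this gives $|z_k'-z'|=\varepsilon_k+o(\varepsilon_k)$. Rolling up a convex region does not increase distances, so
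$$|z_k'-y'|\ \ge\ |z_k-y|\ =\ |z'-y'|+\varepsilon_k+o(\varepsilon_k).$$
Hence the direction of $z_k'-z'$ tends to that of $z'-y'$. The tangent to the boundary at $z'$ therefore passes through the interior point $y'$, contradicting convexity.

So $z$ is a strict vertex. All normals at points of $(q,p)$ are perpendicular to $u$, so $z=p$. ∎

### 4.2. Lemma 1 without curvature

The Main Theorem can be proved even without the Theorema Egregium. Let $w(X)$ be the width of a compact set $X\subset\mathbb R^3$, averaged over all directions. We use two facts.

- A $1$-Lipschitz map $X\to\mathbb R^3$ does not increase $w$. This is the Sudakov–Fernique inequality; see [C] for a short proof.
- A closed curve $c$ of length $L$ has $w\le L/4$, with equality for plane convex curves. Indeed, its width in direction $\theta$ is at most $\frac12\int|\theta\cdot c'|$, with equality in the convex case. Now average over $\theta$.

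Suppose $v\cdot y$ does not attain its maximum over $K$ on $N$. A point $p\in K$ farthest from $-Rv$ maximizes $v\cdot y+|y|^2/(2R)$, so it is flat when $R$ is large. Take a length-preserving homeomorphism $f$ from an open plane disc onto a neighborhood of $p$ in $S$. As a map into $\mathbb R^3$, it is $1$-Lipschitz.

Since $p$ is a farthest point, some support plane meets $K$ only in $p$. A nearby parallel plane cuts off a closed cap $C\subset S$ inside the image of $f$. Its rim $\Gamma$ is a plane convex curve, say of length $L$. The compact plane set $f^{-1}(C)$ is bounded by the closed curve $f^{-1}(\Gamma)$, which also has length $L$. Since $p$ lies off the plane of $\Gamma$,
$$\frac L4=w(\Gamma)<w(C)\le w\big(f^{-1}(C)\big)=w\big(f^{-1}(\Gamma)\big)\le \frac L4 ,$$
a contradiction. ∎
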